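\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\newcommand{\an}{\mathrm{an}}

\title{\bf Optimal bounds for the simultaneous semistable\\ reduction of wild coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helminck proved that a residually tame covering of marked non-archimedean curves pulls back semistable vertex sets to semistable vertex sets. For a wild covering, the vertex set has to be enlarged first. We prove an inequality, valid for all coverings, that bounds the position of the new vertices in terms of the different. Helminck's theorem is the case where the different vanishes. In mixed characteristic $(0,p)$, we deduce that the new vertices of a covering of degree $n$ lie within distance $\frac{a}{a+1}N\val(p)$ of the original skeleton, where $N=\lfloor\log_p n\rfloor$ and $a=p^N\lfloor n/p^N\rfloor$. This bound is attained in degree at most $n$ for every $(p,n)\neq(2,4)$, and without exception if $n$ counts only the wild sheets. For Galois coverings, we obtain a bound on the covering curve that is independent of the group.
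\end{abstract}

\section{Introduction}

We work over an algebraically closed field $K$ that is complete for a non-trivial real valuation $\val$ and has residue characteristic $p\geq 0$. Consider a covering $\phi:(X',D')\to(X,D)$ of marked curves over $K$ and a semistable vertex set $V$ of $(X,D)$, with skeleton $\Sigma$ and retraction $\tau$. We call $V$ \emph{admissible} if $\phi^{-1}(V)$ is a semistable vertex set of $(X',D')$ with skeleton $\phi^{-1}(\Sigma)$. Extending a result of Liu and Lorenzini \cite[Theorem 2.3]{LL}, Helminck showed that every $V$ is admissible when $\phi$ is residually tame, that is, when all the extensions $\mathcal H(\phi(y))\subset\mathcal H(y)$ are tame \cite[Theorem 1.1 and its proof]{Hel}.

For general $\phi$ there is a smallest admissible set $W$ containing $V$, and it can be strictly larger than $V$. In this paper we remove the tameness hypothesis by bounding how far $W$ can be from $V$ and from $\Sigma$. For a point $y\in X'^{\an}$ of type $2$ or $3$, let $n_y=[\mathcal H(y):\mathcal H(\phi(y))]$ and let $\delta(y)\geq0$ be the valuation of the different of this extension. For $z\in\Sigma$ and $c\geq0$ we define the \emph{truncated discriminant}
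\begin{equation}
\Delta(z,c)=\sum_{\phi(y)=z}n_y\max\{\delta(y)-c,\,0\}.
\end{equation}

\begin{theorem}\label{Main}
Let $\phi:(X',D')\to(X,D)$ be any covering of marked curves, let $V$ be a semistable vertex set of $(X,D)$ and let $W$ be the smallest admissible set containing $V$. Let $x\in W$ and put $s=\dist(x,\Sigma)$.
\begin{enumerate}
\item We have $s\leq\Delta(\tau(x),s)$.
\item Suppose that the ramification indices of $\phi$ are non-zero in $K$, which is automatic if $\mathrm{char}(K)=0$. Then there is a vertex $v\in V$ such that
\begin{equation}\label{MainIneq}
\dist(x,v)\leq\Delta(v,s).
\end{equation}
\end{enumerate}
\end{theorem}

For a residually tame covering the right-hand side of \eqref{MainIneq} is zero. Thus $W=V$, which is Helminck's theorem. In mixed characteristic the different is bounded in terms of the local degree, and Theorem \ref{Main} leads to optimal constants. We define the \emph{wild degree} of $\phi$ at $v$ to be the sum of the $n_y$ over those $y\in\phi^{-1}(v)$ at which $\phi$ is not residually tame.

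\begin{theorem}\label{Degree}
Suppose that $\mathrm{char}(K)=0$ and $p>0$. Let $n\geq1$ be an integer that bounds the wild degree of $\phi$ at every $v\in V$, for instance $n=\deg(\phi)$. Put $N=\lfloor\log_pn\rfloor$ and $a=p^N\lfloor n/p^N\rfloor$. Then every $x\in W$ satisfies
\begin{align}
\dist(x,\Sigma)&\leq\frac{a}{a+1}\,N\val(p),\label{Depth}\\
\dist(x,V)&\leq\sum_{i=1}^Np^i\lfloor n/p^i\rfloor\,\val(p).\label{Width}
\end{align}
The bound \eqref{Depth} is attained for every $p$ and $n$. If $(p,n)\neq(2,4)$, then it is attained by a covering of degree at most $n$. The bound \eqref{Width} is attained in degree at most $n$ whenever $n-a<p$, and it is asymptotically optimal as $n\to\infty$.
\end{theorem}

These bounds necessarily grow with the degree. For Galois coverings, which are the setting of Liu and Lorenzini, the growth disappears if distances are measured on $X'$.

\begin{theorem}\label{Galois}
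Suppose that $\mathrm{char}(K)=0$ and $p>0$, and that $\phi$ is Galois with arbitrary group. Let $q_i$ be the least multiple of $p-1$ that is greater than $p^i$. Then every point of the skeleton of $\phi^{-1}(W)$ lies within distance $c_p\val(p)$ of $\phi^{-1}(\Sigma)$, where
\begin{equation}
c_p=\sum_{i\geq1}\frac1{q_i}<\frac1{p-1}.
\end{equation}
The constant $c_p$ cannot be replaced by a number smaller than $1/q_1$.
\end{theorem}

For odd $p$ we have $q_1=2(p-1)$, so $c_p$ is optimal up to a factor smaller than $1+2/p$. We do not determine the exact constant in Theorem \ref{Galois}, the exact constant in \eqref{Width} when $n-a\geq p$, or the exact constant in \eqref{Depth} for total degree $4$ and $p=2$.

The proofs use the function $w(y)=\delta(y)+\dist(\phi(y),\Sigma)$. It is subharmonic away from $\phi^{-1}(V)$ on the smallest skeleton of $X'$ containing $\phi^{-1}(V)$. Over the complement of $\Sigma$ it is the valuation of an exact differential form, so its slopes there are non-zero. Given a new vertex, we truncate $w$ at its value above that vertex and push the result forward to $X$. This gives a subharmonic function with integer slopes, which must increase at least at unit speed on the way to $V$.

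Section \ref{Prelim} recalls the facts we need about skeleta and the different, and constructs $W$. Theorem \ref{Main} is proved in Section \ref{SecMain}. Section \ref{SecDegree} contains the proof of Theorem \ref{Degree} with the extremal examples, and Section \ref{SecGalois} treats Galois coverings.

\subsection{Connections}

The existence of $W$ is known from work of Coleman \cite{Col} and Liu \cite{Liu}; see also \cite{ABBR}. Cohen, Temkin and Trushin \cite[Section 6]{CTT} characterize admissibility by the slopes of the different. Their local Riemann--Hurwitz formula is our main input. The new vertices have been located for special classes of wild coverings. These include coverings of degree $p$ \cite{LM,Oss}, and Galois coverings whose Sylow $p$-subgroup has order $p$ or is cyclic, mostly with three branch points \cite{Ray,Wew,Obus}. The tame theory has recently been developed in higher dimensions in \cite{AHLS}.

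For arbitrary coverings of degree $n$, the best earlier bound on $\dist(x,\Sigma)$ that we know comes from Dwork and Robba \cite{DR}. They show that an \'etale covering of degree $n$ of the open unit disc splits over open discs of radius $|p|^{N+1/(p-1)}$, which gives $\dist(x,\Sigma)\leq(N+\frac1{p-1})\val(p)$. Their splitting radius is sharp, so \eqref{Depth} cannot be obtained by splitting the covering. For rational functions, Faber \cite{Fab} bounds the ramification locus by a tubular neighborhood of the hull of the critical points. Theorem \ref{Galois} is similar in spirit, but concerns the skeleton.

Several ingredients of our argument have earlier sources. On an annulus, $\Delta(\cdot,0)$ is the discriminant function of Gabber and L\"utkebohmert \cite{Lut}, which is convex with integer slopes; see also \cite[Section 2.3]{Ram}. For points $x\in\Sigma$, the proof of \eqref{Width} is essentially their argument. The function $w$ is locally a weight function in the sense of \cite{BN}, and the formula for its Laplacian is a form of results in \cite{BN,CTT,BT}. The link between zero slopes and residues appears in \cite{TT}. What we add is the truncation at a level depending on the vertex, which produces the optimal constant. The subharmonicity of the truncated sums is analogous to that of the partial sums of subsidiary radii in \cite[Chapter 11]{Ked}.

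\section{Preliminaries}\label{Prelim}

\subsection{Skeleta and coverings}

Our conventions are the following.
\begin{enumerate}
\item We have $\val=-\log|\cdot|$, and $\val h(y)=-\log|h(y)|$ for an analytic function $h$. The residue field of $K$ is $k$.
\item Curves are smooth, proper and connected. A covering of marked curves is a finite morphism $\phi:X'\to X$ that is \'etale outside $D'=\phi^{-1}(D)$. Its analytification is again written $\phi$.
\item We write $\dist$ for the path metric on the points not of type $1$, and $g(y)$ for the genus of a point $y$. The word \emph{annulus} means an open annulus or a punctured open disc.
\item A \emph{branch} at $y$ is a germ of intervals starting at $y$, and $\partial_bf$ is the outgoing slope of a function $f$ along the branch $b$. If $f$ is defined on a graph, then $\nabla f(y)$ is the sum of the $\partial_bf$ over the branches of the graph at $y$.
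\end{enumerate}

A semistable vertex set of a marked curve $(Y,E)$ is a finite set $U$ of type-$2$ points whose complement is a disjoint union of open discs and finitely many open annuli, with the points of $E$ lying in distinct discs. Its skeleton $\Sigma(U)$ is the union of $U$ and the skeleta of the annuli of $Y^{\an}\setminus(U\cup E)$. The latter are its \emph{edges}, and the unbounded edges are its \emph{legs}. The components of $Y^{\an}\setminus(\Sigma(U)\cup E)$ are open discs.

We use four standard facts. For the first two see \cite[Sections 3 and 4]{BPR} and \cite{Tem}, and for the last two see \cite[Section 4]{ABBR}.

\begin{enumerate}
\item[(S1)] If $U\subset U_1$ are semistable vertex sets, then $\Sigma(U_1)$ is obtained from $\Sigma(U)$ by attaching finitely many compact trees with endpoints of type $2$. Conversely, let $\Gamma\subset Y^{\an}$ be obtained from $\Sigma(U)$ in this way. Then any finite set of type-$2$ points of $\Gamma$ that contains $U$ and the points of valence $\neq2$ is a semistable vertex set with skeleton $\Gamma$.
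\item[(S2)] Every non-empty finite set $U_0$ of type-$2$ points lies in a smallest semistable vertex set $U$. Each $y\in U\setminus U_0$ has positive genus or has valence at least $3$ in $\Sigma(U)$.
\item[(S3)] A finite map of annuli of degree $d$ maps the skeleton homeomorphically onto the skeleton, multiplies lengths by $d$, and has $n_y=d$ on the skeleton. Every branch $b$ at a type-$2$ point $y\in X'^{\an}$ is represented by an annulus that $\phi$ maps finitely onto an annulus, say with degree $d_b$. The $d_b$ of the branches at $y$ above a given branch at $\phi(y)$ add up to $n_y$.
\item[(S4)] Every $V$ is contained in an admissible set. If $W_1$ is admissible, then every annulus of $X'^{\an}\setminus\phi^{-1}(W_1\cup D)$ maps finitely onto an annulus of $X^{\an}\setminus(W_1\cup D)$. Thus $\phi^{-1}(\Sigma(W_1))\to\Sigma(W_1)$ is a finite harmonic morphism of metric graphs.
\end{enumerate}

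\begin{mydef}\emph{(The graphs $S$ and $T$)}
Let $V'$ be the smallest semistable vertex set of $(X',D')$ containing $\phi^{-1}(V)$. We put $S=\Sigma(V')$ and $T=\phi(S)$, and we write $\nu(y)$ for the valence of a point $y$ in $S$.
\end{mydef}

\begin{lemma}\label{Hull}
\begin{enumerate}
\item We have $\phi^{-1}(\Sigma)\subset S$.
\item There is a smallest admissible set $W\supset V$. Its skeleton is $T$, and $V'\subset\phi^{-1}(W)$.
\item We have $W\cap\Sigma\subset\phi(V')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $y\in\phi^{-1}(\Sigma)$ is not in $S$. Then $y$ lies in an open disc $B$ disjoint from $\phi^{-1}(V\cup D)$, and $\phi(B)$ lies in an annulus of $X^{\an}\setminus(V\cup D)$, with coordinate $t$ say. As $t$ pulls back to a unit on $B$, there is a $t_0\in K^*$ with $|t-t_0|<|t_0|$ on $\phi(B)$. Thus $\phi(B)$ misses $\Sigma$, a contradiction.

(2) Let $W_1\supset V$ be admissible. Then $V'\subset\phi^{-1}(W_1)$, so $S$ is a subgraph of $\phi^{-1}(\Sigma(W_1))$, and $T$ is a connected subgraph of $\Sigma(W_1)$ containing $\Sigma$. By harmonicity, every component of $\phi^{-1}(T)$ maps onto $T$ and hence meets $S$. So $\phi^{-1}(T)$ is connected. It follows from (S1) that $T$ and $\phi^{-1}(T)$ arise from $\Sigma$ and $S$ respectively by attaching compact trees with endpoints of type $2$.

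Let $W$ consist of $\phi(V')$, the points of valence $\neq2$ in $T$, and the images of the points of valence $\neq2$ in $\phi^{-1}(T)$. This set is contained in $W_1$ and does not depend on $W_1$. By (S1) it is admissible with skeleton $T$.

(3) Let $x\in\Sigma\setminus\phi(V')$. Every $y$ above $x$ lies in $S\setminus V'$, so $\nu(y)=2$. Both branches of $\Sigma$ at $x$ lift to $y$, so $S$ coincides with $\phi^{-1}(\Sigma)$ near $y$. Hence $T$ coincides with $\Sigma$ near $x$, and $\phi^{-1}(T)$ has valence $2$ at every point above $x$. Thus $x\notin W$.
\end{proof}

\begin{rem}\label{Strongly}
If $V$ is strongly semistable, meaning that $\Sigma$ has no loop edges, then so is $W$ by (S1). The same then holds for $\phi^{-1}(W)$ by (S4).
\end{rem}

\subsection{The different}

Our $\delta$ is $-\log$ of the different function of \cite{CTT}, which is defined by the annihilator of $\Omega_{\mathcal H(y)^\circ/\mathcal H(\phi(y))^\circ}$. For a coordinate $u$ on a disc or annulus, put $r_u(y)=\inf_{\alpha\in K}|(u-\alpha)(y)|$. We need the following results.

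\begin{enumerate}
\item[(D1)] The function $\delta$ is continuous and piecewise affine on compact intervals of points of types $2$ and $3$. It vanishes where $\phi$ is residually tame \cite[Sections 2.4 and 4.1]{CTT}.
\item[(D2)] If $y$ and $\phi(y)$ lie in discs or annuli with coordinates $u$ and $t$, then
\[
\delta(y)=\val\frac{dt}{du}(y)-\log r_u(y)+\log r_t(\phi(y))
\]
by \cite[Corollary 2.4.6]{CTT}.
\item[(D3)] If $y$ is of type $2$, then
\[
\sum_b(\partial_b\delta+d_b-1)=2g(y)-2-n_y\bigl(2g(\phi(y))-2\bigr).
\]
Here $b$ runs over all branches at $y$, and almost all terms are zero \cite[Theorem 4.5.4]{CTT}.
\end{enumerate}

The next lemma is the classical bound on the different; compare \cite[Section 4.2]{CTT}.

\begin{lemma}\label{Hensel}
If $\phi$ maps an annulus finitely onto an annulus with degree $d$, then $\delta\leq\val(d)$ on its skeleton. For every type-$2$ point $y$ we have $\delta(y)\leq\val(n_y)$.
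\end{lemma}
\begin{proof}
In suitable coordinates the map is $t=\sum\alpha_iu^i$ with dominant term $\alpha_du^d$. On the skeleton we have $|u\,dt/du|\geq|d\,\alpha_du^d|=|d|\,|t|$, and (D2) gives the first claim. By (S3), $n_y$ is a sum of integers $d_b$, so $\val(d_b)\leq\val(n_y)$ for some branch $b$ at $y$. The second claim follows by continuity along $b$.
\end{proof}

\section{A simultaneous semistable reduction theorem for wild coverings}\label{SecMain}

In this section $K$ and $\phi$ are arbitrary. We put $\rho=\dist(\cdot,\Sigma)$ and
\begin{equation}
w=\delta+\rho\circ\phi.
\end{equation}

\begin{lemma}\label{Weight}
The restriction of $w$ to $S$ has the following properties.
\begin{enumerate}
\item It is affine with integer slope on every edge of $S$.
\item For $y\in S\setminus\phi^{-1}(V)$ we have $\nabla w(y)=2g(y)-2+\nu(y)$. This number is positive if $y\in V'$ and zero otherwise.
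\item If $\phi(y)\notin\Sigma$, then $\partial_bw\neq0$ for every branch $b$ of $S$ at $y$.
\item If the ramification indices of $\phi$ are non-zero in $K$, then $w$ is constant on every leg of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use two kinds of open sets $U\subset X^{\an}$. If $U$ is a component of $X^{\an}\setminus(\Sigma\cup D)$, we identify it with the open unit disc by a coordinate $t$ and put $\omega=dt$. Then $\rho=-\log r_t$ on $U$. If $U$ is an annulus of $X^{\an}\setminus(V\cup D)$ with coordinate $t$, we put $\omega=dt/t$. Then $\rho=-\log r_t-\val t$ on $U$. In both cases (D2) gives
\begin{equation}\label{Local}
w(y)=\val\frac{\phi^*\omega}{du}(y)-\log r_u(y)
\end{equation}
on any disc or annulus in $\phi^{-1}(U)$ with coordinate $u$. The function $\phi^*\omega/du$ is a unit, because $\phi$ is \'etale over $U$.

(1) The annulus of an edge of $S$ maps into some $U$. On the edge, $w$ is the valuation of the unit $u\,\phi^*\omega/du$. It is therefore affine, and its slope with respect to $\val u$ is the exponent of the dominant term of this unit.

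(2) By (1) we may assume that $y$ has type $2$. The point $x=\phi(y)$ is not in $V$, so $g(x)=0$. If $x\in\Sigma$, then $\rho$ has slope $0$ along two branches at $x$. Otherwise it has slope $-1$ along one branch. All remaining slopes are $1$, so in both cases the numbers $\partial\rho-1$ at $x$ add up to $-2$. Summing over all branches $b$ at $y$ and using (D3) and (S3), we find
\[
\sum_b(\partial_bw-1)=\sum_b(\partial_b\delta+d_b-1)+\sum_bd_b(\partial_{\phi(b)}\rho-1)=(2g(y)-2+2n_y)-2n_y.
\]
A branch that is not in $S$ enters an open disc. This disc maps into some $U$ by Lemma \ref{Hull}(1). A unit on a disc has constant valuation, so \eqref{Local} gives $\partial_bw=1$ for such a branch. This proves the formula, and its sign follows from (S2).

(3) Represent $b$ by the skeleton of a subannulus $A$ of the annulus of an edge of $S$. Since $\phi^{-1}(\Sigma)$ is a closed subset of $S$ that does not contain $y$, we can take $A$ disjoint from it. Then $A$ maps into a disc $U$ of the first kind. Writing $t=\sum\alpha_iu^i$ on $A$, we get $u\,dt/du=\sum i\alpha_iu^i$. This series has no constant term, so its dominant exponent is non-zero.

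(4) On the punctured disc of a leg we have $t=u^eh$, where $e$ is the ramification index and $h$ is a unit on the full disc. The function $u\,\phi^*\omega/du=e+uh'/h$ is analytic on the full disc. It has no zeros away from the origin, and its value at the origin is $e\neq0$. Its valuation is thus constant.
\end{proof}

\begin{mydef}\emph{(Truncated push-forward)}
For $c\geq0$, put $f_c=\max\{w-c,0\}$ on $S$. Extend $f_c$ continuously to $\phi^{-1}(T)$ by making it constant on each tree attached to $S$. For $z\in T$ we define
\[
M_c(z)=\sum_{\phi(y)=z}n_yf_c(y).
\]
\end{mydef}

\begin{lemma}\label{Push}
\begin{enumerate}
\item The function $M_c$ is non-negative and continuous. It is affine with integer slope on the edges of a finite subdivision of $T$.
\item For $z\notin V$ we have $\nabla M_c(z)\geq0$. If moreover $y\in S$ lies above $z$ and $w(y)=c$, then $\nabla M_c(z)$ is at least the sum of the positive slopes of $w|_S$ at $y$.
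\item For $z\in\Sigma$ we have $M_c(z)=\Delta(z,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{Weight}(1), $f_c$ has integer slopes and finitely many break points. Let $b_0$ be a branch of $T$ at $z$, and let $z'$ be the point at a small distance $\varepsilon$ along $b_0$. By (S3) and (S4), the fiber of $z'$ has one point on each branch $b$ above $b_0$. This point has local degree $d_b$ and lies at distance $\varepsilon/d_b$ from the origin of $b$. Hence
\begin{equation}\label{Slopes}
M_c(z')=\sum_{\phi(y)=z}\ \sum_{\substack{b\text{ at }y\\ \phi(b)=b_0}}d_b\Bigl(f_c(y)+\frac{\varepsilon}{d_b}\,\partial_bf_c\Bigr)=M_c(z)+\varepsilon\sum_{\phi(b)=b_0}\partial_bf_c.
\end{equation}
This proves (1) and shows that $\nabla M_c(z)=\sum_{\phi(y)=z}\nabla f_c(y)$.

Let $y$ lie above $z\notin V$. If $y\notin S$ or $w(y)<c$, then $\nabla f_c(y)=0$. If $y\in S$ and $w(y)>c$, then $\nabla f_c(y)=\nabla w(y)\geq0$ by Lemma \ref{Weight}(2). If $y\in S$ and $w(y)=c$, then $\nabla f_c(y)$ is the sum of the positive slopes of $w|_S$ at $y$. This gives (2). Finally, the fiber of a point of $\Sigma$ lies in $S$, and $w=\delta$ on it. This gives (3).
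\end{proof}

Let $e$ be an edge of the subdivision that is not contained in $\Sigma$. Removing its interior cuts off a compact tree $T_e$ that is disjoint from $\Sigma$. When we add up $\nabla M_c$ over the vertices of $T_e$, the two contributions of each edge of $T_e$ cancel. Therefore
\begin{equation}\label{Flux}
\text{the slope of $M_c$ along $e$ towards $\Sigma$ equals }\sum_{z\in T_e}\nabla M_c(z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
There is nothing to prove if $x\in V$, so let $x\in W\setminus V$. We first find a point $y_0\in S$ above $x$ at which $w|_S$ has a positive slope. If $x\in\Sigma$, then Lemma \ref{Hull}(3) provides a point $y_0\in V'$ above $x$, and $\nabla w(y_0)>0$. If $x\notin\Sigma$, then we take any $y_0\in S$ above $x$, which exists because $x\in T$. The slopes of $w|_S$ at $y_0$ are non-zero and have non-negative sum by Lemma \ref{Weight}, so one of them is positive.

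Put $c=w(y_0)=\delta(y_0)+s$. Then $c\geq s$, and Lemma \ref{Push} gives
\begin{equation}\label{Mass}
\nabla M_c(x)\geq1,\qquad M_c(z)=\Delta(z,c)\leq\Delta(z,s)\quad\text{for all }z\in\Sigma.
\end{equation}
By \eqref{Flux}, $M_c$ has slope at least $1$ on the segment from $x$ to $\tau(x)$. Thus $M_c(\tau(x))\geq s$, which proves (1).

For (2), we construct a path in the subdivided graph $T$. By \eqref{Mass}, we can leave $x$ along an edge on which $M_c$ has slope at least $1$. Suppose that we arrive at a vertex $z\notin V$. The branch pointing backwards has negative slope and $\nabla M_c(z)\geq0$, so some other branch has positive slope. This slope is an integer, so it is at least $1$, and we continue along it.

Since $M_c$ strictly increases, no vertex is visited twice. The path cannot enter an unbounded edge, since $M_c$ is constant on these by Lemma \ref{Weight}(4) and \eqref{Slopes}. It therefore reaches some $v\in V$. Its length is at most $M_c(v)-M_c(x)$, so $\dist(x,v)\leq M_c(v)\leq\Delta(v,s)$.
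\end{proof}

\begin{cor}\label{Tame}
Suppose that the ramification indices of $\phi$ are non-zero in $K$ and that $\phi$ is residually tame at the points of $\phi^{-1}(V)$. If $V$ is (strongly) semistable, then so is $\phi^{-1}(V)$, and its skeleton is $\phi^{-1}(\Sigma)$.
\end{cor}
\begin{proof}
By (D1) we have $\Delta(v,\cdot)=0$ for all $v\in V$. Hence $W=V$, and Remark \ref{Strongly} applies.
\end{proof}

\begin{rem}
A residually tame covering satisfies both hypotheses. Indeed, its ramification index at a point of $D'$ is also the index of the value groups at nearby type-$3$ points of the leg, so it is not divisible by $p$. Thus Corollary \ref{Tame} contains \cite[Theorem 1.1]{Hel}. That tameness only needs to be checked above $V$ and $D$ is familiar from Abhyankar's lemma and purity.
\end{rem}

\begin{rem}
Points of large genus lie closer to $\Sigma$. Let $y_0$ have genus $g\geq1$ and let $x=\phi(y_0)\notin\Sigma$. Then $y_0\in V'$, and the positive slopes of $w|_S$ at $y_0$ add up to at least $2g-1$. The proof of part (1) therefore gives $(2g-1)s\leq\Delta(\tau(x),s)$.
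\end{rem}

\begin{exa}
The hypothesis in Theorem \ref{Main}(2) cannot be dropped. In characteristic $p$, consider the covering $t=u^{p-1}(u-1)$ of $\mathbf P^1$ with $D=\{0,\infty\}$. Let $V$ consist of one point of $(0,\infty)$ with $\val t>0$. The covering is residually tame above $V$. However, $D'=\{0,1,\infty\}$, so every semistable vertex set of $(\mathbf P^1,D')$ contains the Gauss point. Its image is the Gauss point, so $W\neq V$.
\end{exa}

\section{Optimal bounds in terms of the degree}\label{SecDegree}

From now on $\mathrm{char}(K)=0$ and $p>0$, and we normalize the valuation by $\val(p)=1$. We begin with the extremal coverings. In these examples $X=\mathbf P^1$ has coordinate $t$, and $\xi_r$ denotes the point of $(0,\infty)$ with $\val t=-r$. We let $a$ and $N\geq1$ be as in Theorem \ref{Degree}, so that $\val(a)=N$, and we put
\[
\lambda=\frac N{a+1}.
\]

\begin{exa}\label{Rational}
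\emph{(A lift of Abhyankar's covering)} Consider the covering $t=u^a+u^{-1}$, of degree $a+1$. Its finite critical points are the roots of $au^{a+1}=1$, with critical values $(a+1)/(au)$. These values have valuation $-a\lambda$. They lie in distinct directions from $\xi_{a\lambda}$, because $p\nmid a+1$. If $D$ consists of these values and $\infty$, then $V=\{\xi_{a\lambda}\}$ is a semistable vertex set. The fiber above $V$ consists of the points of $(0,\infty)$ with $\val u=-\lambda$ and $\val u=a\lambda$. They have local degrees $a$ and $1$, so the wild degree is at most $a$.

Since $0,\infty\in D'$, the graph $S$ contains the Gauss point of the $u$-line. Its image $\xi_0$ thus lies in $T=\Sigma(W)$, at distance $a\lambda$ from $\Sigma$. A leaf of $T$ at or beyond $\xi_0$ is a point $x\in W$ with $\dist(x,\Sigma)\geq a\lambda$.
\end{exa}

\begin{exa}\label{Elliptic}
\emph{(A supersingular elliptic curve)} Assume that $(p,a)\neq(2,4)$. We construct a covering of degree $a$ that reaches the same distance. Our assumption gives $(p+1)N\leq p^N+1$. Indeed, this is clear for $N=1$, it holds for $N=2$ if $p\geq3$, and it holds for all $p$ if $N\geq3$. Thus
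\begin{equation}\label{Numeric}
(p+1)\lambda\leq1.
\end{equation}

Let $R_0\subset K$ be the ring of Witt vectors of $\overline{\mathbf F}_p$, and let $E/R_0$ be an elliptic curve with supersingular reduction. Let $z$ be a parameter along the origin $O$, and let $\eta=\sum_{i\geq0}\gamma_iz^i\,dz$ be the invariant differential with $\gamma_0=1$. By Riemann--Roch, for each $m\geq2$ there is a function
\[
h_m=z^{-m}+\alpha_mz^{-1}+\beta_mz+O(z^2)
\]
with coefficients in $R_0$ that is regular outside $O$.

The residue of $h_m\eta$ at $O$ is zero, so $\alpha_m=-\gamma_{m-1}$. The Cartier operator kills the reduction of $\eta$, so $\alpha_m\in pR_0$ whenever $p\mid m$. Moreover, $\beta_p$ is a unit. Otherwise the reduction of $dh_p$ would be a regular differential vanishing at $O$, and hence zero. The reduction of $h_p$ would then be the $p$-th power of a function with a single simple pole, which is impossible in genus $1$.

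Put $t=h_a$ if $\beta_a$ is a unit, and $t=h_a+h_p$ otherwise. The second case only occurs for $a>p$. This defines a covering $E_K\to\mathbf P^1$ of degree $a$, and
\[
z^{a+1}\frac{dt}{dz}=-a-\epsilon p\,z^{a-p}-\alpha z^{a-1}+\beta z^{a+1}+O(z^{a+2})
\]
with $\epsilon\in\{0,1\}$, $\alpha\in pR_0$ and $\beta\in R_0^*$. By \eqref{Numeric}, the Newton polygon of this series begins with the segment from $(0,N)$ to $(a+1,0)$. So $dt$ has $a+1$ zeros with $\val z=\lambda$. These are all its zeros, since its only pole has order $a+1$. At these points $z^{-a}$ is the dominant term of $t$, so all finite branch points have valuation $-a\lambda$.

Let $D$ be the branch locus. Let $V$ consist of $\xi_{a\lambda}$ and the points of valence at least $3$ in the convex hull of $D$. Then $\Sigma$ misses the disc $\{\val t>-a\lambda\}$. The function $t$ has non-constant reduction, so the point of genus $1$ in $E_K^{\an}$ maps to $\xi_0$. This point belongs to every semistable vertex set of $E_K$. Hence $\xi_0\in W$ and $\dist(\xi_0,\Sigma)=a\lambda$.

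Here $\xi_0$ must be added to $V$ even if one only asks for the inverse image to be a semistable vertex set, with no condition on its skeleton.
\end{exa}

\begin{exa}\label{Belyi}
\emph{(A Belyi polynomial)} Let $m$ be a positive multiple of $p$ and consider $t=u^{m-1}(u-1)$. The critical point $u=(m-1)/m$ has a critical value $t_1$ of valuation $-m\val(m)$. Take $D=\{0,t_1,\infty\}$ and $V=\{\xi_{m\val(m)}\}$. Since $0,1,\infty\in D'$, the Gauss point of the $u$-line belongs to $V'$. Thus $\xi_0\in W$ and $\dist(\xi_0,V)=m\val(m)$.
\end{exa}

\begin{proof}[Proof of Theorem \ref{Degree}]
Let $x\in W$ and $s=\dist(x,\Sigma)$. By Theorem \ref{Main}(2), (D1) and Lemma \ref{Hensel}, there is a $v\in V$ with
\begin{equation}\label{Partition}
s\leq\dist(x,v)\leq\sum_yn_y\max\{\val(n_y)-s,\,0\}.
\end{equation}
Here $y$ runs over the residually wild points above $v$, so $\sum_yn_y\leq n$.

Suppose that $s>aN/(a+1)$. As $N\leq a+1$, we then have $s>N-1$. Only the points with $\val(n_y)=N$ can therefore contribute to \eqref{Partition}. The sum of their degrees is a multiple of $p^N$ that is at most $n$, so it is at most $a$. We obtain
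\[
s\leq a\max\{N-s,0\}\leq\frac{aN}{a+1},
\]
a contradiction. This proves \eqref{Depth}. The bound \eqref{Width} follows from \eqref{Partition} and
\[
\sum_yn_y\val(n_y)=\sum_{i=1}^N\ \sum_{p^i\mid n_y}n_y\leq\sum_{i=1}^Np^i\lfloor n/p^i\rfloor.
\]

We turn to optimality. Both bounds are zero if $N=0$, so let $N\geq1$. Example \ref{Rational} has wild degree at most $n$ and attains \eqref{Depth}. Its degree is at most $n$ unless $n=a$. If $n=a$ and $(p,n)\neq(2,4)$, then Example \ref{Elliptic} attains \eqref{Depth} in degree $n$.

If $n-a<p$, then the right-hand side of \eqref{Width} is $aN$, which is attained by Example \ref{Belyi} with $m=a$. In general the right-hand side is at most $nN$. For large $n$, take $i=N-\lceil\sqrt N\rceil$ and $m=p^i\lfloor n/p^i\rfloor$ in Example \ref{Belyi}. This gives a distance of at least $i(n-p^i)=(1-o(1))\,nN$.
\end{proof}

\section{A uniform bound for Galois coverings}\label{SecGalois}

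We keep the normalization $\val(p)=1$ and assume that $\phi$ is Galois with group $G$. The graph $S$ and the function $w$ are $G$-invariant, and $G$ acts transitively on the fibers of $\phi$. Hence $S=\phi^{-1}(T)$ is the skeleton of $\phi^{-1}(W)$. In this section, edges are taken with respect to the vertex sets $W$ and $\phi^{-1}(W)$. The functions $w$, $\rho\circ\phi$ and $\delta$ are affine on the edges of $S$.

\begin{lemma}\label{Steep}
Let $e'$ be an edge of $S$, with dilation factor $d$, whose image $e$ is not contained in $\Sigma$. Orient $e$ towards $\Sigma$ and orient $e'$ accordingly. Then the slope of $\delta$ on $e'$ is at least $d+1$ and is divisible by $p-1$.
\end{lemma}
\begin{proof}
We have $f_0=w$ on $S$. By \eqref{Slopes}, the slope of $M_0$ on $e$ is the sum of the slopes of $w$ on the edges above $e$, and these slopes are equal by $G$-invariance. They are non-negative by \eqref{Flux}, and they are non-zero integers by Lemma \ref{Weight}. So $w$ has slope at least $1$ on $e'$. Since $\rho\circ\phi$ has slope $-d$, the slope of $\delta$ is at least $d+1$.

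Let $I\subset G$ be the stabilizer of $e'$, and let $u$ be a coordinate on the annulus of $e'$. Let $y\in e'$ be of type $2$, put $x=\phi(y)$, and rescale $u$ so that $|u(y)|=1$. The extension $\mathcal H(y)/\mathcal H(x)$ is Galois with group $I$. Its degree is $d$, and its residue extension is $k(\tilde u)/k(\tilde u^d)$. Thus $\mathcal H(y)^\circ=\mathcal H(x)^\circ[u]$, and the different is generated by $\prod_{\sigma\neq1}(u-\sigma u)$. This gives
\begin{equation}\label{Hilbert}
\delta(y)=\sum_{1\neq\sigma\in I}\val\Bigl(\frac{\sigma u}u-1\Bigr)(y).
\end{equation}
The terms of this sum are not affected by rescaling $u$.

The term for $\sigma$ is the minimum of $\val(\sigma h-h)$ over $h\in\mathcal H(y)^\circ$, so it depends only on the subgroup generated by $\sigma$. It is zero unless $\sigma$ lies in the inertia group. The order of that group is the inseparable degree of the residue extension, so it is a $p$-group. The number of generators of a non-trivial cyclic $p$-group is divisible by $p-1$. By \eqref{Hilbert} and continuity, $\delta|_{e'}$ is therefore $p-1$ times a sum of valuations of non-zero analytic functions. Such valuations have integer slopes.
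\end{proof}

\begin{proof}[Proof of Theorem \ref{Galois}]
Let $y\in S$. Lift the segment from $\phi(y)$ to $\Sigma$ to a path in $S$ starting at $y$. By Lemma \ref{Steep}, the non-negative function $\delta$ strictly increases along this path. Consider the part of the path where $i-1<\delta\leq i$. By Lemma \ref{Hensel}, the dilation factors on this part are divisible by $p^i$. The slope of $\delta$ is then at least $q_i$ by Lemma \ref{Steep}, so this part has length at most $1/q_i$. Summing over $i\geq1$ gives
\[
\dist(y,\phi^{-1}(\Sigma))\leq c_p<\sum_{i\geq1}p^{-i}=\frac1{p-1}.
\]

For the last assertion, put $m=2$ if $p$ is odd and $m=3$ if $p=2$, so that $q_1=m(p-1)$. Consider the cyclic covering $u^p=1+t^m$ of the $t$-line, with $D$ its branch locus and $V=\{\xi_0\}$. Choose $\pi$ with $\pi^{p-1}=-p$, and substitute $u=1+\pi u_1$ and $t=\pi^{p/m}t_1$. The equation reduces to $u_1^p-u_1=t_1^m$, which has positive genus. So $S$ contains a point whose image is at distance $p/q_1$ from $\Sigma$. As $\phi$ multiplies lengths by at most $p$, this point is at distance at least $1/q_1$ from $\phi^{-1}(\Sigma)$.
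\end{proof}

\begin{rem}
No bound of this kind holds for all coverings. In Example \ref{Rational}, the segment of $S$ joining the two points above $V$ has length $\lambda+a\lambda=N$ and meets $\phi^{-1}(\Sigma)$ only in its endpoints. Its midpoint is at distance $N/2$ from $\phi^{-1}(\Sigma)$.
\end{rem}

\end{document}
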